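# A Jordan–von Neumann–Wigner theorem for the $E_8$ algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 3876-dimensional commutative algebra with automorphism group $E_8$ is known through constructions that start from the Lie algebra. We characterise it intrinsically. We take the axioms obeyed by the axes of the Monster's Griess algebra and let the axes form a connected manifold. In degree at least five, the algebras generated by such a manifold are exactly the simple Euclidean Jordan algebras and the Chayet–Garibaldi algebras of all but seven small types. The latter have degree $5,6,8,9,10,12$ or $16$, and degree $16$ gives the $E_8$ algebra. We also classify degree three, and determine the automorphism groups of the Chayet–Garibaldi algebras in characteristic zero.

## 1. Introduction

### What was known

Garibaldi and Guralnick [GG] showed that $E_8$ is the automorphism group of a commutative algebra on its 3875-dimensional representation. Chayet and Garibaldi [CG] constructed a unital version explicitly, as one of a family $A(\mathfrak g)$ indexed by the simple Lie algebras; see also [DMVC].

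Desmet sought descriptions of $A(\mathfrak g)$ that do not start from the adjoint representation. He found them for $\mathsf G_2$ and $\mathsf F_4$ [D1], and then for $\mathsf E_6$ and $\mathsf E_7$ [D2, D3]. His method needs a representation smaller than the adjoint one, which $E_8$ lacks. These papers also study the automorphism groups, one exceptional type at a time.

De Medts and Olyslager [DMO] realised $A(\mathfrak g)$ inside an affine vertex algebra. Desmet [D4] found idempotents in $A(\mathfrak g)$ resembling the Monster's axes, and Desmet and Olyslager [DO] derived their fusion laws from Ising vectors. Gorshkov and Shpectorov [GS, Problems 6.13 and 6.14] ask about the converse: whether such a law characterises the algebras of type $\mathsf B_n$, and what can be said in general about algebras obeying these laws.

Hurwitz's theorem singles out the octonions, and the theorem of Jordan, von Neumann and Wigner [JNW] singles out the Albert algebra. To my knowledge there was no such theorem for the $E_8$ algebra. We prove one.

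### The axioms

A *Euclidean algebra* is a finite-dimensional commutative real algebra $A$ with a positive definite inner product such that $(ab,c)=(a,bc)$. No unit is assumed. Write $L_a$ for multiplication by $a$, and $A_\lambda(a)$ for its $\lambda$-eigenspace.

**Definition.** A *continuous Majorana algebra* is a Euclidean algebra $A$ generated by a compact connected submanifold $M$ of idempotents of length $1$, with a smooth orthogonal splitting $TM=T^+\oplus T^-$, such that the following hold for each $e\in M$.

* **(M1)** $A=\mathbb Re\oplus A_0(e)\oplus A_{1/4}(e)\oplus A_{1/32}(e)\oplus T_eM$.
* **(M2)** The orthogonal involution $\tau_e$ with $(-1)$-eigenspace $A_{1/32}(e)\oplus T_e^-$ is an automorphism of $A$.
* **(M3)** The orthogonal involution $\sigma_e$ of the fixed algebra $A^{\tau_e}$ with $(-1)$-eigenspace $A_{1/4}(e)\oplus T_e^+$ is an automorphism of $A^{\tau_e}$.

Differentiating $e^2=e$ gives $T_eM\subset A_{1/2}(e)$, so (M1) implies $T_eM=A_{1/2}(e)$. For an isolated idempotent, (M1)–(M3) are Ivanov's axioms for a Majorana axis [I].

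Let $N_e$ be the connected component of $e$ in $M\cap A^{\tau_e}$. The *degree* is the largest number of pairwise orthogonal elements in any $N_e$.

### The results

For a compact simple Lie algebra $\mathfrak g$, let $A^{(\ell)}(\mathfrak g)$ be the weight two algebra of its level $\ell$ affine vertex algebra (§6). Then $A^{(1)}(\mathfrak g)=A(\mathfrak g)$, and $A^{(2)}(\mathfrak g)$ has underlying space $S^2\mathfrak g$.

**Theorem A.** *Let $A$ be a continuous Majorana algebra of degree $r$, where $r=3$ or $r\ge5$. Then one of the following holds.*

1. *$A$ is a simple Euclidean Jordan algebra of rank $r$.*
2. *$r\ge5$ and $A\cong A(\mathfrak g)$, with $\mathfrak g$ compact and $(r,\mathfrak g)$ as in the table.*
3. *$r=3$ and $A\cong A^{(2)}(\mathfrak g)$ for a compact simple $\mathfrak g\neq\mathfrak{su}(2)$.*

*All these algebras occur. In cases 2 and 3, $\operatorname{Der}A=\mathfrak g$.*

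| $r$ | $\mathfrak g$ | fixed algebra $\mathfrak k$ of $\tau_e$ in $\mathfrak g$ |
|---|---|---|
| 5 | $\mathfrak{sp}(n)$, $n\ge3$ | $\mathfrak{sp}(2)\oplus\mathfrak{sp}(n-2)$ |
| 6 | $\mathfrak{su}(n)$, $n\ge5$ | $\mathfrak{su}(4)\oplus\mathfrak u(n-4)$ |
| 8 | $\mathfrak{so}(n)$, $n\ge9$ | $\mathfrak{so}(8)\oplus\mathfrak{so}(n-8)$ |
| 9 | $\mathfrak f_4$ | $\mathfrak{so}(9)$ |
| 10 | $\mathfrak e_6$ | $\mathfrak{so}(10)\oplus\mathfrak u(1)$ |
| 12 | $\mathfrak e_7$ | $\mathfrak{so}(12)\oplus\mathfrak{su}(2)$ |
| 16 | $\mathfrak e_8$ | $\mathfrak{so}(16)$ |

**Corollary B.** *Up to isomorphism there is exactly one continuous Majorana algebra of degree greater than $12$ that is not a Jordan algebra. It is the $3876$-dimensional algebra $A(\mathfrak e_8)$.*

**Theorem C.** *Let $\mathfrak g$ be an absolutely simple Lie algebra over a field of characteristic zero, not of type $\mathsf A_1$, $\mathsf A_2$ or $\mathsf B_2$. Then $\operatorname{Aut}(\mathfrak g)\to\operatorname{Aut}A(\mathfrak g)$ is an isomorphism of algebraic groups. In type $\mathsf B_2$, $\operatorname{Aut}A(\mathfrak g)\cong\operatorname{Aut}(\mathfrak g)\times\mathbb Z/2$.*

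Types $\mathsf A_1$ and $\mathsf A_2$ are the degenerate cases described in [CG].

The main new result is the classification in Theorem A, proved in §§2–5 without vertex algebras. The existence part (§6) builds on [DMO, DO, Mi]. Theorem C recovers known exceptional cases and quotes [D1] for $\mathsf G_2$. I know [D4] only through [DO, GS], and cannot exclude that it contains further cases of Theorem C. Degrees $1$, $2$ and $4$ are not classified here.

## 2. Symmetries

Let $(A,M)$ be a continuous Majorana algebra. Products and inner products are extended complex-bilinearly when needed.

By polarisation, a skew operator $D$ on a Euclidean algebra is a derivation if and only if $(Da,a^2)=0$ for all $a$. For such a $D$ and any idempotent $p$ we get
$$2(Dp)^2=(1-2L_p)D^2p,\qquad \big((1-2L_p)D^2p,\;D^2p\big)=0. \tag{1}$$
The first identity is $D^2(p^2)=D^2p$. The second follows by taking $a=Dp$.

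Every derivation $D$ of $A$ is skew. Indeed, transposing $[D,L_a]=L_{Da}$ shows that $\Gamma=D+D^t$ commutes with all $L_a$. For $e\in M$ we have $\Gamma e\in\mathbb Re$, and $(\Gamma e,e)=2(De,e)=0$ because $De\in A_{1/2}(e)$. So the ideal $\ker\Gamma$ contains $M$. Hence $G=\operatorname{Aut}(A)^\circ$ is compact, with Lie algebra $\mathfrak g=\operatorname{Der}A$.

Near $e\in M$, the condition $a^2-a\in T_eM$ defines a manifold of dimension $\dim M$, by (M1) and the implicit function theorem. So $M$ is a connected component of the set of all idempotents. In particular $G$ and each $\tau_e$ preserve $M$.

Fix $e\in M$ at which the degree $r$ is attained, and write $\tau,\sigma,N$ for $\tau_e,\sigma_e,N_e$. Let
$$A=A^+\oplus A^-,\qquad \mathfrak g=\mathfrak k\oplus\mathfrak p$$
be the decompositions into the $\pm1$-eigenspaces of $\tau$. As a component of the fixed set of $\tau$ in $M$, the set $N$ is a compact manifold with $T_fN=A_{1/2}(f)\cap A^+$. It is stable under $\exp\mathfrak k$.

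Let $H$ be the identity component of the group of isometric automorphisms of $A^+$.

**Lemma 1.** *We have $\mathfrak pe=T_e^-$, and $H$ acts transitively on $N$.*

*Proof.* Let $e(t)$ be a curve through $e$ with velocity $\xi$. Suppose $\iota(t)$ is a smooth curve of involutive isometric automorphisms of a Euclidean algebra, with $\iota(t)e(t)=e(t)$ and $\iota(0)\xi=-\xi$. Then $D=\frac12\iota'(0)\iota(0)$ is a skew derivation anticommuting with $\iota(0)$, and $De=\xi$.

For $\xi\in T_e^-$, take $\iota(t)=\tau_{e(t)}$. This proves the first claim.

For $\xi\in T_e^+$, take $e(t)$ in $N$. For small $t$, the principal square root $g(t)$ of $\tau_{e(t)}\tau$ lies in $G$, fixes $e(t)$, and conjugates $\tau$ to $\tau_{e(t)}$. Take $\iota(t)=g(t)^{-1}\sigma_{e(t)}g(t)$, acting on $A^+$. It follows that the compact orbit $He\subset N$ is open in $N$. ∎

## 3. The Jordan subalgebra

**Proposition 2.** *The span $J$ of $N$ is a simple Euclidean Jordan algebra of rank $r$, and $N$ is its set of primitive idempotents.*

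*Proof.* Write $\operatorname{Lie}H=\mathfrak h^+\oplus\mathfrak h^-$ according to $\sigma$. No nonzero vector of $A_{1/2}(e)\cap A^+$ is fixed by $\sigma$, so $\mathfrak h^+e=0$. The Cartan decomposition of the compact group $H$ therefore gives $N=\exp(\mathfrak h^-)e$.

Take $D\in\mathfrak h^-$ with $De\neq0$. Write $e=\sum_{n\in\mathbb R}a_n$ with $Da_n=in\,a_n$. Then $\sigma a_n=\bar a_n=a_{-n}$. The numbers $\phi_n=(a_n,a_{-n})\ge0$ sum to $1$. Let $m>0$ be the largest frequency occurring. We claim that only $0$ and $\pm m$ occur.

Since $a_n+a_{-n}$ is fixed by $\sigma$, we have $e(a_n+a_{-n})=2\phi_ne$. The component of frequency $k$ is
$$a_{k-n}a_n+a_{k+n}a_{-n}=2\phi_na_k. \tag{2}$$
Taking $n=0$ gives $a_0a_k=\phi_0a_k$. Taking $k=n$ then gives $\phi_n=\phi_0/2$ whenever $n>m/2$ and $a_n\neq0$. In particular $\phi_0=2\phi_m>0$.

Suppose $a_k\ne0$ for some $0<k<m$. Taking $n=m$ in (2) gives $a_{k-m}a_m=\phi_0a_k$, and likewise with $m-k$ in place of $k$. Hence
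$$\phi_0\phi_k=(a_{k-m}a_m,a_{-k})=\phi_0\phi_{m-k}.$$
If $k\ne m/2$, then $\phi_k=\phi_{m-k}=\phi_0/2$. If $k=m/2$, then (2) with $n=k$ gives $\phi_k=\phi_0$. In both cases $1=\sum\phi_n\ge4\phi_0$.

On the other hand, the real vector $b=i(a_m-a_{-m})$ is negated by $\sigma$, so it lies in $A_{1/4}(e)\oplus A_{1/2}(e)$. It is not orthogonal to $De\in A_{1/2}(e)$, so $(eb,b)>\frac14|b|^2$. But $b^2$ involves only the frequencies $0$ and $\pm2m$, so $(eb,b)=(a_0b,b)=\phi_0|b|^2$. Thus $\phi_0>\frac14$. This contradiction proves the claim.

For $f=\exp(D)e$, the claim gives $f-\sigma f\in\mathbb R\,De$. Hence
$$ef=(e,f)e+\tfrac14(f-\sigma f)\in J.$$
By transitivity, $J$ is a subalgebra, and $J\subset\mathbb Rf\oplus A_0(f)\oplus T_fN$ for every $f\in N$.

Next we show that each $a\in J$ is a linear combination of pairwise annihilating elements of $N$. Suppose $a=\sum_{i\le k}\lambda_ie_i+b$, where the $e_i\in N$ annihilate each other and $b$; we start with $k=0$. If $b\ne0$, choose $f\in N$ maximising $|(b,f)|$. Then $b\perp T_fN$, so $fb=\lambda f$ with $\lambda\neq0$. Now $\lambda(e_i,f)=(e_ib,f)=0$, so $(e_if,f)=(e_i,f)=0$. As $L_{e_i}$ is positive semidefinite, $e_if=0$. We may therefore adjoin $f$ and replace $b$ by $b-\lambda f$. The process stops because the $e_i$ are orthonormal.

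So $J$ is power-associative. It is formally real because $(f,a^2)\ge(f,a)^2$ for $f\in N$. By [JNW], a finite-dimensional commutative, formally real, power-associative algebra is a Jordan algebra. The connected set $N$ consists of primitive idempotents and spans $J$, so $J$ is simple. The primitive idempotents of $J$ form a connected set [FK, Ch. IV], which therefore equals $N$. ∎

(For a related Jordan criterion in axial algebras of Jordan type, see [D5].)

Let $B$ be the orthogonal complement of $J$ in $A^+$. Multiplication by $J$ preserves each summand of $A=J\oplus B\oplus A^-$. Put $\rho_a=4L_a|_B$ for $a\in J$.

From now on, $u$ denotes an idempotent of rank two in $J$, and
$$E_u=\{x\in J: ux=x,\ (x,u)=0\}.$$
Call $x\in E_u$ a *unit* if $x^2=u$. The units form a sphere in $E_u$, and the elements $\frac12(u\pm x)$ are the primitive idempotents below $u$. Any two elements of $N$ lie below a common $u$.

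**Lemma 3.**

* (a) *For $f\in N$, the spectrum of $L_f$ on $A^-$ lies in $\{\frac12,\frac1{32}\}$, with multiplicities independent of $f$.*
* (b) *For $f\in N$, $\rho_f$ is an orthogonal projection. If $f,g\in N$ are orthogonal, then $\rho_f$ and $\rho_g$ commute.*
* (c) *If $x\in E_u$ is a unit, then on $A^-$ the operator $S=L_u-\frac{17}{32}$ anticommutes with $L_x$, and $L_x^2=(\frac{15}{32})^2-S^2$.*
* (d) *If $x\in E_u$ is a unit, then $L_u$ acts as $\frac14$ on $L_xB$.*

*Proof.* Part (a) holds at $e$, and so on $N$ by continuity and (M1).

For (b) we may take $f=e$, by Lemma 1. As $J$ contains $e$ and $T_e^+$, we have $\sigma|_B=1-2\rho_e$. Moreover $\sigma$ fixes $g$, so it commutes with $L_g$.

Applying (a) to $\frac12(u\pm x)$ gives $(S\pm L_x)^2=(\frac{15}{32})^2$, which is (c).

In the same way $L_x^2=\frac1{16}-(L_u-\frac14)^2$ on $B$. By (b), the spectrum of $L_u$ on $B$ lies in $\{0,\frac14,\frac12\}$. This gives (d). ∎

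## 4. Spinors

If $T_e^-=0$, then $M=N$ and $A=J$, which is case 1 of Theorem A. **From now on assume $T_e^-\neq0$ and $r\ge3$.**

**Lemma 4.** *Let $X\in\mathfrak p$, let $x\in E_u$ be a unit, and let $f,g\in N$ be orthogonal. Then:*

* (a) *$A_{1/2}(f)\cap A^-=\mathfrak pf$ and $A_{1/2}(u)\cap A^-=\mathfrak pu$;*
* (b) *$x\cdot Xu=\frac7{16}Xx$ and $f\cdot Xg=\frac1{32}(Xg-Xf)$;*
* (c) *$|Xf|^2=\frac{15}{32}|Xx|^2=\frac{15}{28}|Xu|^2$.*

*Proof.* Call $f\in N$ *good* if the first equality in (a) holds. By Lemma 1, $e$ is good. Suppose first that $u=f+g$ with $f$ good.

We show that $1-L_u$ is injective on $A^-$. Suppose $ub=b$ with $0\ne b\in A^-$. By Lemma 3(a), $fb=gb=\frac12b$, so $b=Xf$ for some $X\in\mathfrak p$. Put $c=X^2f$, and choose $h\in N$ orthogonal to $f$ and $g$. The first identity in (1) gives
$$(c,f)=-|b|^2,\qquad (c,g)=|b|^2,\qquad (c,h)=2(hb,b)>0.$$
So the component of $c$ in $A_0(f)$ is strictly longer than its component in $\mathbb Rf$. As $1-2L_f\geq 0$ on the remaining eigenspaces, this contradicts the second identity in (1).

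Now take any $X\in\mathfrak p$. From $ux=x$ we get $(1-L_u)Xx=x\cdot Xu$. By Lemma 3(c), $L_x$ interchanges the $\frac12$- and $\frac9{16}$-eigenspaces of $L_u$ on $A^-$, and $L_x^2=\frac7{32}$ on them. Since $Xu\in A_{1/2}(u)$, we obtain
$$x\cdot Xu=\tfrac7{16}Xx,\qquad u\cdot Xx=\tfrac9{16}Xx,\qquad x\cdot Xx=\tfrac12Xu.$$
In particular $Xu\perp Xx$ and $\frac7{16}|Xx|^2=\frac12|Xu|^2$. Writing the primitive idempotents below $u$ as $\frac12(u\pm x)$, we get (b) and (c) for them.

Let $b\in A_{1/2}(u)\cap A^-$ and $x=f-g$. The same eigenvalue rules show that $b+\frac{16}7xb\in A_{1/2}(f)$. As $f$ is good, this vector equals $2Xf=Xu+Xx$ for some $X\in\mathfrak p$. Comparing $L_u$-components gives $b=Xu$. This is the second equality in (a).

By (c), the maps $X\mapsto Xf'$, for primitive $f'$ below $u$, all have the same kernel. By Lemma 3(a), all these $f'$ are good. Starting from $f=e$, we conclude that every element of $N$ is good. So the argument applies to every $u$. Finally, (c) holds for arbitrary $f$ and $u$ because any two elements of $N$ lie below a common rank two idempotent. ∎

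*Remark.* By (c), $(Xf,Xg)=-\frac1{15}|Xe|^2$. Hence $|X1_J|^2=\frac{r(16-r)}{15}|Xe|^2$, which already forces $r\le16$.

By Lemma 4(a), the map $G\times N\to M$ is a submersion, so $M=GN$. Consequently
$$\text{an ideal of $\mathfrak g$ that annihilates $J$ is zero.} \tag{3}$$

The space $\mathfrak p_0=\{X\in\mathfrak p:Xe=0\}$ annihilates $J$, by Lemma 4(c), and so is $\mathfrak k$-stable. For an invariant inner product on $\mathfrak g$, it therefore commutes with its orthogonal complement in $\mathfrak p$. So $\mathfrak p_0+[\mathfrak p_0,\mathfrak p_0]$ is an ideal, and $\mathfrak p_0=0$ by (3). Thus
$$\langle X,X'\rangle=(Xx,X'x)$$
is a $\mathfrak k$-invariant inner product on $\mathfrak p$, independent of $u$ and of the unit $x\in E_u$.

For orthonormal column vectors $v,w$ write
$$e_v=vv^*,\qquad s_{vw}=vw^*+wv^*,\qquad v\wedge w=vw^*-wv^*.$$

**Proposition 5.** *Suppose $r\ne4$. Then $J\cong H_r(\mathbb R)$, the algebra of real symmetric matrices, and $\mathfrak g$ is simple. Moreover $\mathfrak k=\mathfrak s\oplus\mathfrak c$, where the ideal $\mathfrak c$ annihilates $J$ and the ideal $\mathfrak s$ maps isomorphically onto $\operatorname{Der}J=\mathfrak{so}(r)$. For $Y=v\wedge w\in\mathfrak s$ and $X\in\mathfrak p$,*
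$$[Y,[Y,X]]=-\tfrac14X,\qquad 2[Y,X](e_v-e_w)=Xs_{vw}. \tag{4}$$

*Proof.* Let $x,x'\in E_u$ be orthogonal units. Polarising Lemma 3(c) shows that $L_x$ and $L_{x'}$ anticommute on $A^-$. By Lemma 4(a), we can define an operator $I=I(x,x')$ on $\mathfrak p$ by
$$(IX)u=\tfrac{32}7L_xL_{x'}Xu.$$
Then $(IX)x=Xx'$ and $(IX)x'=-Xx$, so $I$ is an orthogonal complex structure. Moreover
$$([X,X']x,x')=-2\langle IX,X'\rangle. \tag{5}$$
If $x,x',x''$ are pairwise orthogonal, then $I(x,x')$ and $I(x,x'')$ anticommute.

*Clifford relations.* By [JNW], $J=H_r(\mathbb K)$ with $\mathbb K=\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$. Consider any subalgebra $H_k(\mathbb R)\subset J$ whose primitive idempotents lie in $N$, and put $I_{vw}=I(e_v-e_w,s_{vw})$. Then
$$Xs_{vw}=(I_{vw}X)(e_v-e_w). \tag{6}$$
By the criterion preceding (1), the compression of $[X,X']$ to $H_k(\mathbb R)$ is a derivation. So it is the commutator with a skew matrix $\Theta(X,X')$, and (5) becomes
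$$\langle I_{vw}X,X'\rangle=-\operatorname{tr}\big(\Theta(X,X')\,(v\wedge w)\big). \tag{7}$$
Hence $v\wedge w\mapsto I_{vw}$ extends to a linear map $Y\mapsto I_Y$ on $\mathfrak{so}(k)$.

Let $v,w,t$ be orthonormal. Replace $v$ by $v\cos\theta+t\sin\theta$ in (6) and differentiate at $\theta=0$:
$$Xs_{tw}=(I_{tw}X)(e_v-e_w)+(I_{vw}X)s_{vt}.$$
Rewriting the first and last terms by (6) gives $\big((I_{tw}+I_{vt}I_{vw})X\big)(e_v-e_t)=0$. Therefore
$$I_{vt}I_{vw}=-I_{tw}. \tag{8}$$
In an orthonormal frame, (8) shows that two of these operators anticommute if they share exactly one index, and commute if they share none. Since $[v\wedge t,v\wedge w]=-t\wedge w$, the map $Y\mapsto\frac12I_Y$ is a representation of $\mathfrak{so}(k)$.

*The coordinates are real.* Otherwise $J\supset H_3(\mathbb C)$. Each orthonormal basis of $\mathbb C^3$ determines a subalgebra $H_3(\mathbb R)$ to which (8) applies. Fix a basis $v,w,t$, and put $K=I_{v,iw}=-I_{iv,w}$. Then $K$ anticommutes with $I_{vw}$, because $s_{v,iw}\perp s_{vw}$. Using the bases $(v,iw,t)$ and $(iv,w,t)$, it also anticommutes with $I_{vt}$ and $I_{tw}$. So $K$ commutes with the left side of (8) and anticommutes with the right side, which is absurd. Hence $J=H_r(\mathbb R)$, and we take $k=r$.

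*The action of $\mathfrak s$.* As $\mathfrak{so}(r)$ is simple, $Y\mapsto I_Y$ is injective. By (7), the map $\mathfrak k\to\mathfrak{so}(r)$ is then onto. This gives $\mathfrak k=\mathfrak s\oplus\mathfrak c$.

Let $\beta(X,X')=-\operatorname{tr}_A(XX')$ on $\mathfrak g$, and write $\beta(X,X')=\langle CX,X'\rangle$ on $\mathfrak p$. The invertible operator $C$ commutes with $\operatorname{ad}\mathfrak k$. From $\beta([Y,X],X')=\beta(Y,[X,X'])$ and (7), we get $\frac12I_Y=\gamma C\operatorname{ad}Y$ on $\mathfrak p$ for all $Y\in\mathfrak s$, with a constant $\gamma\neq0$. Both $\frac12I$ and $\operatorname{ad}$ are representations, $\mathfrak s=[\mathfrak s,\mathfrak s]$, and $I_{vw}$ is invertible. So $\gamma C=1$, which proves (4).

*Simplicity.* By (4), $\tau$ acts on $\mathfrak g$ as $\exp(2\pi\operatorname{ad}(v\wedge w))$, so it preserves every ideal. If $\mathfrak g=\mathfrak i\oplus\mathfrak i'$, then $\mathfrak k$ splits accordingly, and we may assume $\mathfrak s\subset\mathfrak i$. Then $\mathfrak i'$ commutes with $\mathfrak s$, so $\mathfrak i'\subset\mathfrak c$. By (3), $\mathfrak i'=0$. ∎

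Call $(\mathfrak g,\mathfrak k,\mathfrak s\cong\mathfrak{so}(r))$ a *spin datum* if $\mathfrak g$ is compact simple, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is a symmetric decomposition with $\mathfrak p\neq0$, $\mathfrak s$ is an ideal of $\mathfrak k$, and each $\operatorname{ad}(v\wedge w)$ has square $-\frac14$ on $\mathfrak p$. The following lists are those of Moroianu and Semmelmann [MS, Theorem 2.14] and of Wolf [W].

**Lemma 6.** *For $r\ge5$, there is exactly one spin datum, up to isomorphism, for each $(r,\mathfrak g)$ in the table, and there are no others. For $r=3$, there is exactly one for each $\mathfrak g\ne\mathfrak{su}(2)$, with $\mathfrak s$ a long root $\mathfrak{su}(2)$.*

*Proof.* For $r\ge5$ we use Cartan's list of inner involutions [H, Ch. X].

For the Grassmannians, $\mathfrak s$ acts on $\mathfrak p$ by copies of its defining representation. This is a spin representation exactly for $\mathfrak{sp}(2)$, $\mathfrak{su}(4)$ and, through triality, $\mathfrak{so}(8)$. In the last case, the two admissible classes of identifications $\mathfrak s\cong\mathfrak{so}(8)$ are interchanged by $O(8)\subset O(n)$. For $r\neq8$, all identifications are conjugate under $O(r)$.

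For $\mathfrak u(n)$ in $\mathfrak{so}(2n)$ or $\mathfrak{sp}(n)$, only $n=4$ gives an orthogonal ideal, and it does not act by spinors. For exceptional $\mathfrak g$, only the four listed $\mathfrak k$ have an ideal $\mathfrak{so}(r)$ with $r\geq5$, and there $\mathfrak p$ consists of spinors.

For $r=3$, the coroot of $\mathfrak s_{\mathbb C}$ has largest eigenvalue $2$ on $\mathfrak g_{\mathbb C}$, with multiplicity one. When the coroot is dominant, this eigenspace must be the highest root space. Conversely, the highest root gives a spin datum. ∎

## 5. The spin datum determines the algebra

**Proposition 7.** *Let $(A,M)$ and $(\tilde A,\tilde M)$ be as in Proposition 5, with the same spin datum. Identify both Jordan subalgebras with $J=H_r(\mathbb R)$. Assume that*

* (i) *$\tilde M$ spans $\tilde A$, and*
* (ii) *in $\tilde A$, multiplication by $J$ kills every $\mathfrak s$-fixed vector orthogonal to $J$.*

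*Then there is an isometric algebra isomorphism $A\cong\tilde A$ taking $M$ to $\tilde M$.*

*Proof.* Fix orthonormal $v,w$, and put
$$Y=v\wedge w,\qquad u=e_v+e_w,\qquad z=\tfrac1{\sqrt2}(e_v-e_w+is_{vw}).$$
Then $z\bar z=u$. In any complexified $\mathfrak g$-module, a subscript $k$ denotes the $\frac{ik}2$-eigenspace of $Y$, and we call $k$ the *weight*. Thus $\mathfrak g_{\mathbb C}=\bigoplus_{|k|\le2}\mathfrak g_k$ and $\mathfrak p_{\mathbb C}=\mathfrak g_1\oplus\mathfrak g_{-1}$. As $\mathfrak g$ is simple, $\mathfrak k=[\mathfrak p,\mathfrak p]$, so $\mathfrak g_{\pm2}=[\mathfrak g_{\pm1},\mathfrak g_{\pm1}]$. We write $\mathfrak g_{\pm1}^k$ for the span of the $k$-fold products.

The vector $z$ has weight $4$. The algebra $\mathfrak g_0$ preserves $\mathbb Cz$ and kills $u$. By (4), $\mathfrak g_1z=0$.

Let $J_\circ$ be the traceless part of $J$, and put
$$V=U(\mathfrak g)J_\circ,\qquad W=U(\mathfrak g)J=U(\mathfrak g)u=\operatorname{span}M.$$
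Then $V_{\mathbb C}$ is irreducible with highest weight vector $z$. Its highest weight depends only on the spin datum. So there is an isometric $\mathfrak g$-isomorphism $V\cong\tilde V$ that is the identity on $J_\circ$.

**Step 1: the weights of $W$.** By Lemmas 3(a) and 4(a),
$$L_f|_{A^-}=\tfrac1{32}+\tfrac{15}{32}\operatorname{pr}_{\mathfrak pf}\qquad(f\in N), \tag{9}$$
where $\operatorname{pr}$ denotes orthogonal projection. Each of $e_v-e_w$ and $s_{vw}$ is a difference of two elements of $N$ lying in the span of $u,z,\bar z$. Hence $z\cdot A^-\subset\mathfrak p_{\mathbb C}u+\mathfrak p_{\mathbb C}z+\mathfrak p_{\mathbb C}\bar z$. Taking weight $3$ gives
$$\mathfrak g_1^3u=z\cdot\mathfrak g_1^3\bar z\subset\mathfrak g_{-1}z\subset V_{\mathbb C}.$$

Decompose orthogonally $W=V\oplus W'$ and $u=u_V+u'$. Then $\mathfrak g_1^3u'=0$. By the Poincaré–Birkhoff–Witt theorem (PBW),
$$W'_{\mathbb C}=\sum_{k\ge0}\sum_{l\le2}\mathfrak g_{-1}^k\,\mathfrak g_1^l\,u'.$$
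Together with complex conjugation, this gives
$$W_k=V_k\quad(|k|\ge3),\qquad W_{\pm2}=V_{\pm2}+\mathfrak g_{\pm1}^2u. \tag{10}$$

**Step 2: the numbers $(y^ka,b)$, for $y\in\mathfrak p$, $a,b\in J$ and $k\le4$, agree in $A$ and $\tilde A$.** For odd $k$ they vanish. For $k=2$ or $4$, their difference is a symmetric bilinear form $Q$ on $J$ that vanishes on $J_\circ\times J_\circ$.

It suffices to prove $Q(f,f)=0$ for all $f\in N$. Indeed, summing this over $r$ orthogonal idempotents gives $Q(1_J,1_J)=0$, and then $Q(1_J,f-\frac1r1_J)=0$ for all $f$.

For $k=2$, Lemma 4(c) expresses $|yf|^2$ through $|yx|^2$ with $x\in J_\circ$, which settles this case. In particular, the $J$-components of the vectors $y^2a$ agree in the two algebras.

For $k=4$, take orthogonal $f,g\in N$. Apply $y$ to $f\cdot yg=\frac1{32}(yg-yf)$, and subtract the same equation with $f$ and $g$ interchanged. The result is
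$$(1-16L_f)\,y^2g=(1-16L_g)\,y^2f.$$
On $B$, the operators $1-4\rho_f$ and $1-4\rho_g$ commute and are invertible. So there is $\delta\in B$ with
$$\operatorname{pr}_By^2f=(1-4\rho_f)\delta,\qquad \operatorname{pr}_By^2g=(1-4\rho_g)\delta.$$
Put $d=|\delta|^2$, $d_f=(\rho_f\delta,\delta)$ and $d_g=(\rho_g\delta,\delta)$. By Lemma 3(b),
$$(1-\tfrac12\rho_f)(1-4\rho_f)^2=1+\tfrac72\rho_f,\qquad (1-\tfrac12\rho_{f+g})(2-4\rho_{f+g})^2=4-2\rho_{f+g}.$$

Now apply the second identity in (1), with $D=y$, to $p=f$, $g$ and $f+g$. The contributions from $J$ agree in the two algebras. Hence so do the contributions from $B$, namely
$$d+\tfrac72d_f,\qquad d+\tfrac72d_g,\qquad 4d-2d_f-2d_g.$$
These three linear forms are independent, so $d$, $d_f$ and $d_g$ agree. Therefore $|y^2f|^2=|\operatorname{pr}_Jy^2f|^2+d+8d_f$ agrees, as required.

**Step 3: $W\cong\tilde A$ as Euclidean $\mathfrak g$-modules.** By PBW and polarisation, Step 2 shows that $(Da,b)$ agrees whenever $a,b\in J$ and $D$ is a product of at most four elements of $\mathfrak p_{\mathbb C}$. Since $u_V\in V_0=\mathfrak g_1^4\bar z$, the isomorphism $V\cong\tilde V$ takes $u_V$ to $\tilde u_V$. So $(Du',u')$ also agrees for such $D$.

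For $D\in\mathfrak g_{-1}^k\mathfrak g_1^l$, the number $(Du',u')$ vanishes unless $k=l\le2$. It therefore agrees for every $D\in U(\mathfrak g)$.

Hence $Du\mapsto D\tilde u$ is a well-defined equivariant isometry from $W$ onto $\tilde W$, and $\tilde W=\tilde A$ by (i). It is the identity on $J=U(\mathfrak s)u$, and it takes $M=GN$ to $\tilde M$. We use it to identify the two spaces.

Write $*$ for the product of $\tilde A$, and define on $W$
$$\mu(a,b)=\operatorname{pr}_W(ab)-a*b,\qquad \Delta(a,b,c)=(\mu(a,b),c).$$
The trilinear form $\Delta$ is symmetric and $\mathfrak g$-invariant.

**Step 4: $\mu(V,W)=0$.** Let $W^-=W\cap A^-$; its complexification is the sum of the odd weight spaces. We have
$$\mu(J,J)=0,\qquad \mu(J,W^-)=0,\qquad \mu(V,V)=0,\qquad \mu(u,\mathfrak g_{\pm1}^2u)=0. \tag{11}$$
The first equality is clear, and the second follows from (9). The third holds because $\mu(z,\bar z)=0$, and the tensor product of a highest and a lowest weight vector generates $V_{\mathbb C}\otimes V_{\mathbb C}$. For the fourth, note that $\mathfrak g_1^2u=z\cdot\mathfrak g_1^2\bar z$. By Lemma 3(d), $u$ acts as $\frac14$ on the $B$-component of such a vector, in both algebras. Conjugation gives the other sign.

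By invariance, $\Delta(z,W_k,W_l)=0$ unless $k+l=-4$. By (10) and $\mu(V,V)=0$, it remains to show that $\Delta(z,b,c)=0$ for $b,c\in\mathfrak g_{-1}^2u$. Let $b=XX'u$ with $X,X'\in\mathfrak g_{-1}$. Applying $X$ to $\mu(z,X'u)=0$ and $X'$ to $\mu(Xz,u)=0$ gives
$$\mu(z,XX'u)=-\mu(Xz,X'u)=\mu(X'Xz,u).$$
Thus $\Delta(z,b,c)=\Delta(u,c,X'Xz)=0$ by (11). So $\mu(z,W)=0$, and hence $\mu(V,W)=0$.

**Step 5: $\mu=0$.** Since $u-2e\in J_\circ\subset V$, we have $\mu(u,\cdot)=2\mu(e,\cdot)$. By (10), (11) and Step 4, this map kills $W_k$ for all $k\neq0$. That is, $\mu(e,YW)=0$. As $Y=v\wedge w$ was arbitrary, $\mu(e,J+\mathfrak sW)=0$.

If $b\in W$ is orthogonal to $J+\mathfrak sW$, then $e*b=0$ by (ii). So $\Delta(e,b,b)=(eb,b)\ge0$. The bilinear form $\Delta(e,\cdot,\cdot)$ is therefore positive semidefinite on $W$.

Every $f\in M$ satisfies $\mu(f,f)=0$, so it lies in the radical of this form. Since $M$ spans $W$, we get $\mu(e,\cdot)=0$. By equivariance, $\mu=0$.

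**Step 6: $W=A$.** Clearly $L_e$ preserves $J$, and it preserves $W^-$ by (9). Let $b\in W\cap B$. Both $\rho_e$ and $\tilde\rho_e$ are orthogonal projections, so Step 5 gives
$$|\rho_eb|^2=(\rho_eb,b)=(\tilde\rho_eb,b)=|\tilde\rho_eb|^2=|\operatorname{pr}_W\rho_eb|^2.$$
Hence $\rho_eb\in W$, and so $eW\subset W$. By equivariance, $W$ is a subalgebra. It contains $M$, so it equals $A$, and its product is $*$ by Step 5. ∎

## 6. Existence

Let $\mathfrak g$ be compact simple. Let $\mathcal V$ be the simple affine vertex operator algebra of $\mathfrak g_{\mathbb C}$ at level $\ell\in\{1,2\}$, so that $\mathcal V_1=\mathfrak g_{\mathbb C}$. Put $q(X)=X_{(-1)}X$. Define $A^{(\ell)}(\mathfrak g)$ to be the real span of $q(\mathfrak g)$, with product
$$ab=\tfrac14(a_{(1)}b+b_{(1)}a)$$
and inner product $(a,b)\mathbf 1=4a_{(3)}b$. We use the following known facts.

**(V1)** The space $A^{(\ell)}(\mathfrak g)$ is a real form of the quasi-primary part of $\mathcal V_2$. It is a Euclidean algebra, by [DO, §3] and the unitarity of $\mathcal V$ [DL]. Moreover $A^{(1)}(\mathfrak g)\cong A(\mathfrak g)$ [DMO].

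**(V2)** Let $e$ be an Ising vector, that is, the conformal vector of a subalgebra $L(\frac12,0)$. Then $\mathcal V$ is a sum of modules $L(\frac12,h)$ with $h\in\{0,\frac12,\frac1{16}\}$. Changing the sign of the $\frac1{16}$-part is an automorphism $\tau_e$. Changing the sign of the $\frac12$-part is an automorphism $\sigma_e$ of $\mathcal V^{\tau_e}$ [Mi].

On the complexified algebra, $L_e$ is semisimple. Its $1$-eigenspace is $\mathbb Ce$. Its $\frac12$-eigenspace is $\mathfrak g_{\mathbb C}e$, which lies in the sum of the $\frac12$- and $\frac1{16}$-parts. Its other eigenvalues are among the numbers $h/2$, with eigenspaces in the corresponding $h$-parts [DO, §4.1].

**(V3)** The even part of the vertex superalgebra of $r$ free fermions is the simple affine vertex algebra of $\mathfrak{so}(r)$ at level $1$ if $r\ge5$, and of $\mathfrak{su}(2)$ at level $2$ if $r=3$ [F]. The conformal vector $e_v$ of the fermion attached to a unit vector $v\in\mathbb R^r$ is an Ising vector. These vectors span a copy of $H_r(\mathbb R)$, in which $e_v$ corresponds to $vv^*$. For orthonormal $v,w$, the boson–fermion correspondence gives $e_v+e_w=\frac12q(\eta)$ with $\eta=i\,v\wedge w$. So $u=e_v+e_w$ satisfies
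$$u_{(1)}=\tfrac12\eta_{(0)}^2+\sum_{n>0}\eta_{(-n)}\eta_{(n)}. \tag{12}$$

**Proposition 8.** *Take a spin datum from Lemma 6. Put $\ell=1$ if $r\ge5$, and $\ell=2$ if $r=3$. Then $A=A^{(\ell)}(\mathfrak g)$ is a continuous Majorana algebra of degree $r$. It has $\operatorname{Der}A=\mathfrak g$, realises the given spin datum, and satisfies (i) and (ii) of Proposition 7.*

*Proof.* The long roots of $\mathfrak s$ are long roots of $\mathfrak g$. So $\mathfrak s$ generates the subalgebra of $\mathcal V$ described in (V3). The $e_v$ lie in $A$, being real combinations of the sums $e_v+e_w$. Fix $e=e_v$, and let $M$ be its orbit under the compact adjoint group. Split $TM$ by the involutions of (V2). Then (M1)–(M3) hold by (V2).

*The degree.* By (12), $(e_v)_{(1)}+(e_w)_{(1)}$ acts as $\frac18$ on $\mathfrak p\subset\mathcal V_1$. The two summands commute and have eigenvalues in $\{0,\frac12,\frac1{16}\}+\mathbb Z_{\geq0}$. So both act as $\frac1{16}$. Thus $\tau_e$ is $-1$ on $\mathfrak p$, and $+1$ on $\mathfrak k=[\mathfrak p,\mathfrak p]$. Hence $T_e^-=\mathfrak pe$ and $T_e^+=\mathfrak ke=\mathfrak se$. It follows that $N_e=\{e_w:|w|=1\}$, so the degree is $r$. Also $\mathfrak pe\neq0$, because $\mathfrak p$ generates $\mathfrak g$.

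*Condition (i).* Let $W$ be the complex span of $M$. We first show that $q(H_\alpha)\in W$, where $H_\alpha$ is the coroot of a long root. For $r=3$ this follows from (V3).

For $r\ge5$, the subalgebra $\mathfrak{so}(4)\subset\mathfrak s$ is a sum of two long root subalgebras $\mathfrak{su}(2)$. Their coroots are $H_\alpha,H_\beta=i(v_1\wedge v_2\pm v_3\wedge v_4)$. By (V3), $q(H_\alpha)+q(H_\beta)\in W$.

At level one, $q(H_\alpha)$ is a multiple of the Sugawara vector of its $\mathfrak{su}(2)$. It is therefore killed by the normaliser of that $\mathfrak{su}(2)$. This normaliser is the fixed algebra of the involution $\exp(\pi i\operatorname{ad}H_\alpha)$, hence a maximal subalgebra of $\mathfrak g$. The same holds for $\beta$. The two involutions are distinct, since their product is $\tau_e\neq1$.

So the class of $q(H_\alpha)\equiv-q(H_\beta)$ modulo $W$ is killed by two distinct maximal subalgebras, and hence by $\mathfrak g$. As $H_\alpha$ and $H_\beta$ are conjugate, this class equals its own negative. It is therefore zero.

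It now suffices to show that a symmetric bilinear form $Q$ on $\mathfrak g_{\mathbb C}$ is zero if $Q(X,X)=0$ for every conjugate $X$ of $H_\alpha$.

Outside type $\mathsf C$, the long roots form an irreducible simply laced root system of full rank. The sum of the simple roots along any path in its Dynkin diagram is a root. Induction on the length of the path shows that $Q$ vanishes on the Cartan subalgebra. This holds for every Cartan subalgebra, and their union is dense, so $Q=0$.

In type $\mathsf C_n$, identify $\mathfrak g_{\mathbb C}$ with $S^2\mathbb C^{2n}$. The hypothesis gives $Q(ab,ab)=0$ for all $a,b\in\mathbb C^{2n}$. So $Q(ab,cd)$ is symmetric in $a,b$ and skew in $a,c$, and therefore vanishes.

Thus $M$ spans $A$. In particular $A$ is a continuous Majorana algebra.

*Derivations.* By §4, the $\tau_e$-odd part of $\operatorname{Der}A$ injects into $T_e^-=\mathfrak pe$, so it equals $\mathfrak p$. By Proposition 5, $\operatorname{Der}A$ is simple, so it is generated by this part. Hence $\operatorname{Der}A=\mathfrak g$, and the spin datum is the given one.

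*Condition (ii).* Let $b\in A$ be $\mathfrak s$-fixed and orthogonal to $J$. The map $X\mapsto X_{(1)}b$ is an $\mathfrak s$-equivariant map $\mathfrak s_{\mathbb C}\to\mathfrak g_{\mathbb C}$. The adjoint module of $\mathfrak s$ occurs only once in $\mathfrak g_{\mathbb C}$, so this map is a scalar. Also $X_{(2)}b=0$, because $b$ is quasi-primary.

By (12), $u_{(1)}b\in\mathbb Cu$. The product $ub$ is the quasi-primary component of $\frac12u_{(1)}b$, so $ub\in\mathbb Ru$. Since $(ub,u)=(b,u)=0$, we get $ub=0$. The elements $u$ span $J$. ∎

**Proof of Theorem A.** If $T_e^-=0$, Proposition 2 gives case 1. Otherwise Proposition 5 attaches to $A$ one of the spin data of Lemma 6. Propositions 7 and 8 then identify $A$ with $A^{(\ell)}(\mathfrak g)$.

Conversely, cases 2 and 3 occur by Proposition 8. For case 1, take $M$ to be the set of primitive idempotents, with $T^-=0$ and $\sigma_e$ the Peirce reflection. ∎

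Corollary B follows at once. Note that $A(\mathfrak e_8)$ is not a Jordan algebra, since the idempotent $u$ has the eigenvalue $\frac9{16}$.

## 7. Proof of Theorem C

The assertions are insensitive to field extension, and the split forms are defined over $\mathbb Q$. So we may work over $\mathbb C$. Put $A=A(\mathfrak g)$ with $\mathfrak g$ compact.

Suppose we know that $\operatorname{Der}A=\mathfrak g$. Then conjugation gives a retraction $\operatorname{Aut}A_{\mathbb C}\to\operatorname{Aut}\mathfrak g_{\mathbb C}$. It remains to find its kernel, which consists of the automorphisms $\varphi$ commuting with $\mathfrak g$.

*Types in the table.* Here $\operatorname{Der}A=\mathfrak g$ by Theorem A. In the notation of §5, the weight $4$ space of $A_{\mathbb C}$ is $\mathbb Cz$, by (10). So $\varphi$ acts on $V_{\mathbb C}$ as a scalar $c\neq0$. Then $\varphi(u)=\varphi(z\bar z)=c^2u$. Since $u$ generates the module $A$, we have $\varphi=c^2$ everywhere. Hence $c=c^2$, and $\varphi=1$.

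*The remaining types.* Type $\mathsf G_2$ is treated in [D1]. This leaves $\mathfrak{so}(n)$ for $5\le n\le8$. In the fermionic model, $A=J\oplus\Lambda^4\mathbb R^n$ with $J=H_n(\mathbb R)$. An element $a\in J$ multiplies $\Lambda^4$ by one quarter of its natural action as an element of $\mathfrak{gl}_n$.

These operators act absolutely irreducibly on $\Lambda^4$, and $\Lambda^4$ is the sum of the spaces $A_{1/4}(e_v)$. So any operator on $A_{\mathbb C}$ commuting with $L_J$ is a scalar on $\Lambda^4$. For the standard basis $\psi_{ijkl}$ of $\Lambda^4$, Wick's formula gives
$$0\neq\psi_{1234}^2\in J,\qquad \psi_{1234}\,\psi_{1235}\in J,\qquad \psi_{1234}\,\psi_{1256}=\pm\tfrac12\psi_{3456}. \tag{13}$$

The tangent space of the manifold $\{e_v\}$ at $e_v$ is $A_{1/2}(e_v)$. As in §2, this manifold is a connected component of the set of idempotents, so every derivation preserves $J$. After subtracting an element of $\mathfrak{so}(n)=\operatorname{Der}J$, the derivation kills $J$. It is then a scalar on $\Lambda^4$, and this scalar is zero by (13). Hence $\operatorname{Der}A=\mathfrak{so}(n)$.

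The irreducible module $J_\circ$ occurs only once in $A$. So $\varphi$ fixes the unit and is a scalar on $J_\circ$. This scalar is $1$, because $J_\circ J_\circ$ has a nonzero component in $J_\circ$. Thus $\varphi$ is the identity on $J$ and a scalar $c$ on $\Lambda^4$. By (13), $c=\pm1$, and $c=-1$ defines an automorphism exactly when $n=5$. ∎

## References

* [CG] M. Chayet, S. Garibaldi, *A class of continuous non-associative algebras arising from algebraic groups including $E_8$*, Forum Math. Sigma 9 (2021), e6.
* [D1] J. Desmet, *Non-associative Frobenius algebras of type $G_2$ and $F_4$*, arXiv:2204.05913.
* [D2] J. Desmet, *Non-associative Frobenius algebras of type ${}^1E_6$ with trivial Tits algebras*, arXiv:2306.06910.
* [D3] J. Desmet, *Non-associative Frobenius algebras of type $E_7$*, arXiv:2401.01660.
* [D4] J. Desmet, *Non-associative aspects of algebraic groups*, PhD thesis, Ghent University, 2025.
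* [D5] J. Desmet, *Solid lines in axial algebras of Jordan type $\frac12$ and Jordan algebras*, arXiv:2403.18808.
* [DL] C. Dong, X. Lin, *Unitary vertex operator algebras*, J. Algebra 397 (2014).
* [DMO] T. De Medts, L. Olyslager, *Constructing Chayet–Garibaldi algebras from affine vertex algebras (including the 3876-dimensional algebra for $E_8$)*, arXiv:2503.24103.
* [DMVC] T. De Medts, M. Van Couwenberghe, *Non-associative Frobenius algebras for simply laced Chevalley groups*, Trans. Amer. Math. Soc. 374 (2021).
* [DO] J. Desmet, L. Olyslager, *Decompositions of Griess algebras beyond the OZ-setting*, arXiv:2608.09339.
* [F] I. B. Frenkel, *Spinor representations of affine Lie algebras*, Proc. Natl. Acad. Sci. USA 77 (1980).
* [FK] J. Faraut, A. Korányi, *Analysis on Symmetric Cones*, Oxford, 1994.
* [GG] S. Garibaldi, R. Guralnick, *Simple groups stabilizing polynomials*, Forum Math. Pi 3 (2015), e3.
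* [GS] I. Gorshkov, S. Shpectorov, *Axial algebras: questions and conjectures*, arXiv:2606.30048.
* [H] S. Helgason, *Differential Geometry, Lie Groups, and Symmetric Spaces*, Academic Press, 1978.
* [I] A. A. Ivanov, *The Monster Group and Majorana Involutions*, Cambridge, 2009.
* [JNW] P. Jordan, J. von Neumann, E. Wigner, *On an algebraic generalization of the quantum mechanical formalism*, Ann. of Math. 35 (1934).
* [Mi] M. Miyamoto, *Griess algebras and conformal vectors in vertex operator algebras*, J. Algebra 179 (1996).
* [MS] A. Moroianu, U. Semmelmann, *Clifford structures on Riemannian manifolds*, Adv. Math. 228 (2011); arXiv:0912.4207.
* [W] J. A. Wolf, *Complex homogeneous contact manifolds and quaternionic symmetric spaces*, J. Math. Mech. 14 (1965).
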